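\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Hn}{\mathbb{H}^{n+1}}
\newcommand{\W}{\tilde W}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title[The Brunn-Minkowski inequality in hyperbolic space]{The Brunn-Minkowski inequality for modified quermassintegrals in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

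\begin{abstract}
We prove the general Brunn-Minkowski theorem for horospherically convex bodies in hyperbolic space $\Hn$. For every $0\le k\le n$ and $p\ge1$, the $(n+1-k)$-th root of the modified quermassintegral $\W_k$ is concave under the hyperbolic $p$-sum of Li and Xu. For $\frac12\le p<1$ we determine the optimal exponent. No assumption is made on the symmetry, size or curvature of the bodies. The key to the proof is that the second variation cannot lose its sign while a body grows, which we deduce from the symmetry of the third variation.

As a consequence, for $p\ge\frac12$ and arbitrary data, a solution of the horospherical $p$-Christoffel-Minkowski problem is determined by its value of $\W_k$. We also prove the stronger inequality conjectured by Li and Xu for all $k$ when the two bodies have the same $\W_k$, and for all pairs of bodies when $k=n-1$.
\end{abstract}

\maketitle

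\section{Introduction}

The general Brunn-Minkowski theorem of Alexandrov and Fenchel states that the quermassintegrals of convex bodies $K,L\subset\mathbb R^{n+1}$ satisfy
\begin{equation}\label{euc}
W_k\big((1-t)K+tL\big)^{\frac1{n+1-k}}\ge(1-t)W_k(K)^{\frac1{n+1-k}}+tW_k(L)^{\frac1{n+1-k}}
\end{equation}
for $0\le k\le n$ and $0\le t\le1$; see \cite[Chapter 7]{Sch}. The case $k=0$ is the Brunn-Minkowski inequality, and the intermediate cases are usually derived from the Alexandrov-Fenchel inequality. They underlie the uniqueness theory of the Christoffel-Minkowski problem and of its $L^p$ version \cite{Lut93}.

In hyperbolic space, inequalities of Brunn-Minkowski type are known for the volume, under geodesic interpolation \cite{CMS} and under horocyclic interpolation in $\mathbb H^2$ \cite{AK}. There are also sharp inequalities between different quermassintegrals of a single body \cite{WX,ACW,Zh,WZ}. A framework for \eqref{euc} itself was set up by Li and Xu \cite{LX}, building on Andrews-Chen-Wei \cite{ACW}.

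We recall the notation briefly; see Section \ref{sec2} for details. Throughout, $n\ge2$ and $\Hn\subset\mathbb R^{n+1,1}$ is the hyperboloid. An \emph{$h$-convex body} is a compact intersection $K$ of horoballs with nonempty interior. Its horospherical support function is
\[
\varphi_K(x)=e^{u_K(x)}=\max_{X\in K}\big(-\langle X,(x,1)\rangle\big),\qquad x\in\Sn .
\]
We write $\K$ for the class of smooth uniformly $h$-convex bodies, that is, those whose principal curvatures satisfy $\kappa_i>1$. They correspond to the smooth positive functions $\varphi$ with
\[
A[\varphi]:=D^2\varphi-\frac{|D\varphi|^2}{2\varphi}g_{\Sn}+\frac12\Big(\varphi-\frac1\varphi\Big)g_{\Sn}>0 .
\]
For $p>0$ and $a,b\ge0$ with $a+b\ge1$, consider the set
\[
a\cdot K+_pb\cdot L=\Big\{X\in\Hn:\ -\langle X,(x,1)\rangle\le\big(a\varphi_K^p(x)+b\varphi_L^p(x)\big)^{1/p}\ \text{ for all }x\in\Sn\Big\}.
\]
If $\frac12\le p\le2$ and $K,L\in\K$, this is the \emph{hyperbolic $p$-sum} of \cite{LX}. It then belongs to $\K$ and has support function $(a\varphi_K^p+b\varphi_L^p)^{1/p}$. The case $p=a=b=1$ goes back to \cite{GST}.

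The \emph{modified quermassintegrals} of \cite{ACW} are $\W_k=\sum_{i=0}^k(-1)^{k-i}C_k^iW_i$, $0\le k\le n$, where $W_i$ are the hyperbolic quermassintegrals. For example, $\W_0(K)=\mathrm{Vol}(K)$ and $\W_1(K)=\frac1n|\partial K|-\mathrm{Vol}(K)$. The variation of $\W_k$ along the $p$-sum is given by the $k$-th horospherical $p$-surface area measure
\[
dS_{p,k}(K,\cdot)=\varphi_K^{-p-k}E_{n-k}\big(A[\varphi_K]\big)\,d\sigma ,
\]
where $E_m=\sigma_m/C_n^m$ and $d\sigma$ is the standard measure of $\Sn$. Let $r_k(K)$ be the radius of the geodesic ball with the same value of $\W_k$ as $K$. Li and Xu proposed the following.

\begin{conjecture}[\cite{LX}]\label{conj}
Let $0\le k\le n$, $\frac12\le p\le2$, and $a,b\ge0$ with $a+b\ge1$. Then for $K,L\in\K$,
\begin{equation}\label{LXineq}
e^{p\,r_k(a\cdot K+_pb\cdot L)}\ge a\,e^{p\,r_k(K)}+b\,e^{p\,r_k(L)} .
\end{equation}
\end{conjecture}

They verified \eqref{LXineq} for geodesic balls and in some other special configurations, such as $K=L$. The case $k=n$ is elementary. To our knowledge, no inequality of Brunn-Minkowski type for $\W_k$, $1\le k\le n-1$, has been available for general pairs of bodies.

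Our main result is that \eqref{euc} holds in $\Hn$. For $p\ge\frac12$, set
\begin{equation}\label{theta}
p_*=\frac{n-2k}{n+1-k}<1,\qquad
\theta=\begin{cases}\dfrac1{n+1-k}&\text{if }p\ge p_*,\\[2ex] \dfrac p{n-2k}&\text{if }p<p_*.\end{cases}
\end{equation}
In particular, $\theta$ is the Euclidean exponent whenever $p\ge1$.

\begin{theorem}\label{Main}
Let $0\le k\le n$, $p\ge\frac12$ and $0<t<1$. For all $h$-convex bodies $K,L\subset\Hn$,
\begin{equation}\label{BM}
\W_k\big((1-t)\cdot K+_pt\cdot L\big)^{\theta}\ge(1-t)\,\W_k(K)^{\theta}+t\,\W_k(L)^{\theta}.
\end{equation}
If $K,L\in\K$, equality holds if and only if $K=L$. For every $n$, $k$ and $p$, the exponent $\theta$ cannot be increased.
\end{theorem}

Taking $p=1$, $\varphi=1+\varepsilon h$ and letting $\varepsilon\to0$, one recovers \eqref{euc}. The Euclidean inequality is not used in the proof.

The \emph{horospherical $p$-Christoffel-Minkowski problem} asks for $K\in\K$ with $dS_{p,k}(K,\cdot)=f\,d\sigma$. For even $f$, Li and Xu \cite{LX} solved the normalized equation
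\begin{equation}\label{CM}
\varphi^{-p-k}E_{n-k}\big(A[\varphi]\big)=\gamma f\qquad\text{on }\Sn
\end{equation}
with an unknown constant $\gamma>0$, under a convexity condition on $f$ when $k\ge1$. Luo-Wei \cite{LW} and Hu-Li-Xu \cite{HLX} obtained solutions with $\gamma=1$ by means of full rank theorems. (The parameters $(k,p)$ in the main equation of \cite{LW} are our $(n-k,n+p)$.) These works give existence only. Chen \cite{Chen} pointed out, already for $k=0$, that a Brunn-Minkowski inequality was missing for the study of uniqueness with nonconstant $f$. Theorem \ref{Main} leads to the following analogue of Minkowski's inequality and of the Alexandrov-Fenchel-Jessen theorem.

\begin{theorem}\label{Mink}
Let $0\le k\le n-1$ and $p\ge\frac12$.
\begin{enumerate}
\item For $K,L\in\K$,
\begin{equation}\label{minkineq}
\frac1p\int_{\Sn}\big(\varphi_L^p-\varphi_K^p\big)\,dS_{p,k}(K,\cdot)\ \ge\ \frac1\theta\,\W_k(K)^{1-\theta}\Big(\W_k(L)^\theta-\W_k(K)^\theta\Big),
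\end{equation}
with equality if and only if $K=L$.
\item For any positive function $f$ on $\Sn$ and any $c>0$, there is at most one pair $(K,\gamma)\in\K\times(0,\infty)$ that solves \eqref{CM} and satisfies $\W_k(K)=c$.
\item Every uniformly $h$-convex solution of \eqref{CM} is invariant under each element of $O(n+1)$ that preserves $f$. In particular, if $f$ is even, then all such solutions are even.
\end{enumerate}
\end{theorem}

Some normalization is needed in (2), since for $p>n-2k$ two concentric balls can have the same measure $dS_{p,k}$.

We also obtain Conjecture \ref{conj} in two general situations. The second is the case of the Christoffel problem.

\begin{corollary}\label{equal}
Conjecture \ref{conj} holds for every $0\le k\le n-1$ whenever $\W_k(K)=\W_k(L)$.
\end{corollary}

\begin{theorem}\label{sharp}
Conjecture \ref{conj} holds for $k=n-1$.
\end{theorem}

\begin{remark}
In $\mathbb R^{n+1}$, the case of equal quermassintegrals implies the general case by scaling. There is no scaling in $\Hn$, and \eqref{LXineq} is stronger than \eqref{BM} when the radii differ. We do not prove Conjecture \ref{conj} for $k\le n-2$ and $r_k(K)\ne r_k(L)$.
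\end{remark}

The usual proofs of the Alexandrov-Fenchel inequality rely on the multilinearity of mixed volumes, and in the smooth case on the Codazzi property of $D^2h+hg_{\Sn}$. Neither is available for $A[\varphi]$. We study instead the second variation $Q$ of $\W_k^\theta$ along an \emph{increasing} family of bodies that runs from a small ball to $K$. At the ball, $Q$ is negative definite. Suppose that it first degenerates in a direction $\eta$, and let $\psi>0$ be the velocity of the family. The derivative of $Q(\eta)$ along the family is a third variation in the directions $(\psi,\eta,\eta)$. By symmetry, it equals the integral of $\psi$ against a second derivative of a power of the \emph{density} of the area measure. This is a pointwise quantity, and in a suitable coordinate it is negative. So the degeneration cannot occur.

Several ingredients have well-known precedents. Following the spectrum of the second variation along a deformation from the ball is the method of Hilbert and Alexandrov; see \cite{CKMS,SvH} for recent spectral proofs of the Alexandrov-Fenchel inequality. The monotone motion of eigenvalues along nested domains is familiar from the Morse index theorem \cite{Sm}. Deducing the concavity of a function from that of its partial derivatives is a theme in the theory of Lorentzian polynomials \cite{BH}, where homogeneity is used. The passage between Brunn-Minkowski and Poincar\'e inequalities is as in \cite{Col,KM}.

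The paper is organized as follows. Section \ref{sec2} contains the background and the variational formulas. In Section \ref{sec3} we prove the pointwise concavity of the density, and in Section \ref{sec4} the inequality for the second variation. Theorems \ref{Main} and \ref{Mink} and Corollary \ref{equal} are proved in Section \ref{sec5}. In Section \ref{sec6} we prove Theorem \ref{sharp} by running the same argument along a curvature flow.

\section{Preliminaries}\label{sec2}

Unless stated otherwise, $0\le k\le n-1$ and
\[
m=n-k\ge1 .
\]
Integrals are taken over $\Sn$, and $\omega_n=|\Sn|$.

\subsection{The elementary symmetric functions}
The function $E_m^{1/m}$ is increasing and concave on positive definite matrices; see \cite{Guan}. Write $E_m^{ij}=\partial E_m/\partial A_{ij}$. If $A>0$ is diagonal, then $(E_m^{ij})$ is diagonal with entries $\sigma_{m-1}(A|i)/C_n^m$. Since $0<\sigma_{m-1}(A|i)\le\sigma_{m-1}(A)$ and $\sum_i\sigma_{m-1}(A|i)=(k+1)\sigma_{m-1}(A)$, we have
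\begin{equation}\label{newton}
\sum_iE_m^{ii}=mE_{m-1},\qquad 0<E_m^{ij}\xi_i\xi_j\le\frac{mE_{m-1}}{k+1}|\xi|^2\quad\text{for }\xi\ne0 .
\end{equation}

\subsection{Horospherically convex bodies}
We use the following facts from \cite{ACW,LX}. The map $K\mapsto\varphi_K$ is a bijection from $\K$ onto the set of smooth positive functions with $A[\varphi]>0$, and the eigenvalues of $\varphi A[\varphi]$ are $(\kappa_i-1)^{-1}$. The ball $B_r$ of radius $r$ about the origin $(0,1)$ has $\varphi\equiv e^r$. An isometry of $\Hn$ acts on support functions by
\begin{equation}\label{isom}
u\longmapsto u\circ\phi+u_0,
\end{equation}
where the diffeomorphism $\phi$ of $\Sn$ and the function $u_0$ do not depend on the body.

For a smooth family $K_s$ in $\K$, the function $\partial_su$ is the outward normal speed, and for $0\le k\le n$
\begin{equation}\label{first}
\frac d{ds}\W_k(K_s)=\int\partial_su\;\varphi^{-k}E_{n-k}\big(A[\varphi]\big)\,d\sigma .
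\end{equation}
In particular,
\[
\W_k(B_r)=I_k(r):=\omega_n\int_0^re^{-ks}\sinh^{n-k}s\,ds,\qquad \W_n(K)=\frac1n\int(1-\varphi_K^{-n})\,d\sigma .
\]
The functionals $\W_k$ are invariant under isometries and monotone under inclusion on $\K$. By \cite[Corollary 1.9]{ACW},
\begin{equation}\label{AF}
r_{k+1}(K)\ge r_k(K)\qquad\text{for }K\in\K .
\end{equation}
Every $h$-convex body is a Hausdorff limit of members of $\K$, both from inside and from outside \cite[Lemma 1.1]{Zh}. Quermassintegrals are continuous on convex bodies, so $\W_k$ is positive and monotone on all $h$-convex bodies.

\subsection{Variational formulas}
Fix $q\in\mathbb R$. We use
\[
y=\frac{\varphi^q-1}q\qquad(y=\log\varphi\ \text{ if }q=0)
\]
as a coordinate on $\K$, and we put
\[
F=F(y)=\varphi^{-q-k}E_m\big(A[\varphi]\big).
\]
For $\eta\in C^\infty(\Sn)$, primes denote derivatives at $s=0$ along the line $y+s\eta$. We write $F'[\eta]$ and $F''[\eta,\eta]$ when the direction needs to be shown. With $w=\varphi^{-q}\eta$ we have
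\begin{equation}\label{path}
u'=w,\qquad u''=-qw^2 .
\end{equation}
By \eqref{first}, the first two derivatives of $\W_k$ along this line are
\[
\ell(w):=\int\eta F\,d\sigma=\int w\,dS_{0,k},\qquad \HH_q(w):=\int\eta F'[\eta]\,d\sigma .
\]

\begin{lemma}\label{var}
Let $K\in\K$. The expressions $\int\eta_1F'[\eta_2]\,d\sigma$ and $\int\eta_1F''[\eta_2,\eta_3]\,d\sigma$ are symmetric in the $\eta_i$. Moreover,
\begin{equation}\label{lin}
\varphi^qF'[\eta]=D_j\big(\varphi^{1-k}E_m^{ij}D_iw\big)+\varphi^{-k}\Big(\frac m\varphi E_{m-1}+(n-2k-q)E_m\Big)w,
\end{equation}
where the symmetric functions are evaluated at $A[\varphi]$.
\end{lemma}

\begin{proof}
By \eqref{first}, the two expressions are mixed partial derivatives of the smooth function $(s_i)\mapsto\W_k(y+\sum_is_i\eta_i)$. This gives the symmetry.

Hence $Lw:=\varphi^qF'[\varphi^qw]$ is a formally self-adjoint operator of second order. Its principal coefficients are $a^{ij}=\varphi^{1-k}E_m^{ij}$, so $Lw=D_j(a^{ij}D_iw)+wL(1)$. For $w=1$ we have $\varphi'=\varphi$ and $A'=A+\varphi^{-1}g_{\Sn}$. Computing $L(1)$ with \eqref{newton} gives \eqref{lin}.
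\end{proof}

Integrating by parts, we obtain
\begin{equation}\label{Hq}
\HH_q(w)=\int\varphi^{-k}\Big\{-\varphi E_m^{ij}D_iwD_jw+\Big(\frac m\varphi E_{m-1}+(n-2k-q)E_m\Big)w^2\Big\}d\sigma .
\end{equation}
In particular, $\HH_q(w)$ is decreasing in $q$.

\begin{lemma}\label{mass}
For $K\in\K$, the total mass $S_k(K)=\int dS_{0,k}(K,\cdot)$ satisfies
\begin{equation}\label{Sk}
S_k(K)=m\W_{k+1}(K)+(n-2k)\W_k(K)\ \ge\ I_k'\big(r_k(K)\big).
\end{equation}
Consequently, it suffices to prove \eqref{LXineq} for $a+b=1$.
\end{lemma}

\begin{proof}
Integrating \eqref{lin} with $q=0$ and using \eqref{first} shows that the two sides of the identity have the same first variation. The class $\K$ is convex in the coordinate $\varphi$, and both sides tend to zero for $B_r$ as $r\to0$. So they are equal. Applying the identity to $K$ and to $B_{r_k(K)}$, we get the inequality from \eqref{AF}.

Let $M\in\K$, and let $M_s$ be the body with support function $e^s\varphi_M$, $s\ge0$. Then $\frac d{ds}r_k(M_s)=S_k(M_s)/I_k'(r_k(M_s))\ge1$, so $r_k(M_s)\ge r_k(M)+s$. Finally, $a\cdot K+_pb\cdot L=M_s$ for $M=\frac a{a+b}\cdot K+_p\frac b{a+b}\cdot L$ and $e^{ps}=a+b$.
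\end{proof}

\section{Pointwise concavity}\label{sec3}

Put $\A=\varphi^{q-1}A[\varphi]$. Since $n-2k=(m+1)p_*$, we have
\begin{equation}\label{FA}
F=\varphi^{(m+1)(p_*-q)}E_m(\A).
\end{equation}

\begin{lemma}\label{A2}
Along the line $y+s\eta$,
\begin{equation}\label{App}
\A''=-\varphi^q\Big\{\Big(|Dw|^2+(2-q)\frac{w^2}{\varphi^2}\Big)g_{\Sn}-2(1-q)\,Dw\otimes Dw\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
We have $1+qy=\varphi^q$, $Dy=\varphi^qDu$ and $D^2y=\varphi^q(D^2u+q\,Du\otimes Du)$. Hence
\[
\A=D^2y+\frac{T(Dy)}{1+qy}+\frac12\big(1+qy-\varphi^{q-2}\big)g_{\Sn},\qquad T(\xi):=(1-q)\,\xi\otimes\xi-\tfrac12|\xi|^2g_{\Sn}.
\]
Since $T$ is quadratic,
\[
\Big(\frac{T(Dy)}{1+qy}\Big)''=\frac2{1+qy}\,T\Big(D\eta-\frac{q\eta}{1+qy}Dy\Big)=2\varphi^q\,T(Dw).
\]
By \eqref{path}, $(\varphi^{q-2})''=2(2-q)\varphi^{q-2}w^2$. The remaining terms are affine in $y$.
\end{proof}

For $\frac12\le q\le2$, the lemma gives $\A''\le0$. So $\K$ is convex in the coordinate $y$, which is the fact from \cite{LX} that the $p$-sum preserves $\K$.

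We will need $q=p_*$, which may be smaller than $\frac12$ and even negative. The tensor $\A$ is then no longer concave in $y$, but \eqref{newton} makes up for this.

\begin{proposition}\label{point}
Let $p\ge\frac12$, $q=\min\{p,p_*\}$ and $N=\frac1\theta-1$. For every $K\in\K$ and $\eta\in C^\infty(\Sn)$,
\[
\big(F^{1/N}\big)''\le0\qquad\text{on }\Sn,
\]
with strict inequality wherever $\eta\ne0$.
\end{proposition}

\begin{proof}
We first note that
\begin{equation}\label{qrange}
0<2(1-q)\le k+1 .
\end{equation}
The first inequality holds because $q\le p_*<1$. The second is clear if $q=p\ge\frac12$. If $q=p_*$, it follows from
\[
k+1-2(1-p_*)=\frac{(m-1)(k+1)}{m+1}\ge0 .
\]

By \eqref{App}, \eqref{newton} and \eqref{qrange},
\begin{align*}
E_m^{ij}(\A)\A''_{ij}&\le-m\varphi^qE_{m-1}(\A)\Big\{\Big(1-\frac{2(1-q)}{k+1}\Big)|Dw|^2+(2-q)\frac{w^2}{\varphi^2}\Big\}\\
&\le-m\varphi^{q-2}E_{m-1}(\A)\,w^2 .
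\end{align*}
Since $E_m^{1/m}$ is concave, the function $G=E_m(\A)^{1/m}$ therefore satisfies $G''\le0$, strictly where $\eta\neq0$.

If $q=p_*$, then $N=m$ and $F^{1/N}=G$ by \eqref{FA}. If $q=p<p_*$, then $N+1=(m+1)p_*/q>m+1$, and \eqref{FA} becomes
\[
F^{1/N}=(1+qy)^{1-m/N}G^{m/N}.
\]
The right hand side is a concave function of the pair $(1+qy,G)$, and its derivative with respect to $G$ is positive. The assertion follows.
\end{proof}

\section{The second variation}\label{sec4}

We first isolate the continuity argument. It holds for any fixed $q$. A quadratic form is called negative if it is negative on every smooth function $\eta\not\equiv0$.

\begin{lemma}\label{cont}
Let $K_\tau$, $\tau_1\le\tau\le\tau_2$, be a smooth family in $\K$ with coordinates $y_\tau$, let $\psi=\partial_\tau y_\tau$, and let $c=c(\tau)$ be a $C^1$ function. Define
\[
Q_\tau(\eta)=\int\eta F'[\eta]\,d\sigma-c(\tau)\Big(\int\eta F\,d\sigma\Big)^2,
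\]
where $F$ and $F'$ are evaluated at $y_\tau$. Suppose that $Q_{\tau_1}$ is negative and $Q_{\tau_2}$ is not. Then there are $\tau\in(\tau_1,\tau_2]$ and a smooth $\eta\not\equiv0$ such that, with $\ell=\int\eta F\,d\sigma$ and $\mu=c(\tau)\ell$,
\begin{equation}\label{ker}
F'[\eta]=\mu F\qquad\text{on }\Sn
\end{equation}
and
\begin{equation}\label{cross}
J:=\int\psi\big(F''[\eta,\eta]-2\mu^2F\big)\,d\sigma-\frac{dc}{d\tau}\,\ell^2\ \ge\ 0 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{var}, the operators $F'$ are self-adjoint and uniformly elliptic, with coefficients depending smoothly on $\tau$. So $Q_\tau$ extends to $H^1(\Sn)$, and there are constants $C_i>0$ with
\[
Q_\tau(\eta)\le-C_1\|\eta\|_{H^1}^2+C_2\|\eta\|_{L^2}^2,\qquad |Q_\tau(\eta)-Q_{\tau'}(\eta)|\le C_3|\tau-\tau'|\,\|\eta\|^2_{H^1}.
\]
It follows that $\Lambda(\tau)=\sup\{Q_\tau(\eta):\|\eta\|_{L^2}=1\}$ is attained and is continuous in $\tau$. A maximizer solves $F'[\eta]-c\ell F=\Lambda\eta$, and hence is smooth.

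By assumption, $\Lambda(\tau_1)<0\le\Lambda(\tau_2)$. Let $\tau$ be the first zero of $\Lambda$, and let $\eta$ be a maximizer at $\tau$. Then \eqref{ker} holds. The function $\tau'\mapsto Q_{\tau'}(\eta)$ is negative for $\tau'<\tau$ and vanishes at $\tau$. Its derivative at $\tau$ is therefore nonnegative:
\[
0\le\int\eta F''[\psi,\eta]\,d\sigma-2c\ell\int\eta F'[\psi]\,d\sigma-\frac{dc}{d\tau}\,\ell^2 .
\]
By the symmetry in Lemma \ref{var} and by \eqref{ker},
\[
\int\eta F''[\psi,\eta]\,d\sigma=\int\psi F''[\eta,\eta]\,d\sigma,\qquad
\int\eta F'[\psi]\,d\sigma=\int\psi F'[\eta]\,d\sigma=\mu\int\psi F\,d\sigma .
\]
This gives \eqref{cross}.
\end{proof}

Now we prove the infinitesimal form of Theorem \ref{Main}. In view of \eqref{Hq}, it is a Poincar\'e inequality on $\partial K$.

\begin{theorem}\label{Poin}
Let $p\ge\frac12$ and $K\in\K$. For every smooth $w\not\equiv0$,
\begin{equation}\label{poinineq}
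\HH_p(w)<(1-\theta)\,\frac{\ell(w)^2}{\W_k(K)} .
\end{equation}
\end{theorem}

\begin{proof}
Let $q$ and $N$ be as in Proposition \ref{point}, so that $1-\theta=N/(N+1)$. Since $\HH_p\le\HH_q$, it suffices to show that the form
\[
Q=\HH_q-c\,\ell^2,\qquad c=\frac N{(N+1)\W_k(K)},
\]
is negative. Up to a positive factor, $Q$ is the second derivative of $\W_k^\theta$ along the paths \eqref{path}. By \eqref{isom}, this class of paths is preserved by isometries. We may therefore assume that the origin is an interior point of $K$, and choose $r>0$ with $\varphi_K>e^r$.

\textbf{Step 1.} \emph{The form $Q$ is negative for the ball $B_r$.}

Here $A=\sinh r\,g_{\Sn}$, and \eqref{Hq} reads
\[
\HH_q(w)=e^{-kr}\sinh^{m-1}r\int\Big\{-\frac mne^r|Dw|^2+\big(me^{-r}+(n-2k-q)\sinh r\big)w^2\Big\}d\sigma .
\]
Constants and functions of mean zero are $Q$-orthogonal, so we treat them separately. If $w\not\equiv0$ has mean zero, then $\ell(w)=0$ and $\int|Dw|^2d\sigma\ge n\int w^2d\sigma$. Hence
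\[
Q=\HH_q(w)\le-(n+q)\,e^{-kr}\sinh^mr\int w^2\,d\sigma<0,
\]
because $q>-n$ by \eqref{qrange}.

For constant directions, we regard $\W_k$ as a function $W(y)$ of the constant $y\in(0,y_0]$, where $y_0$ is the coordinate of $B_r$. Then $W(y)=\int_0^yg(s)^Nds$ with $g=(\omega_nF)^{1/N}>0$, and $g$ is strictly concave by Proposition \ref{point}. The inequality to be proved is $W''<c\,(W')^2$, that is,
\begin{equation}\label{oned}
(N+1)\,g'(y_0)\,W(y_0)<g(y_0)^{N+1}.
\end{equation}
This is clear if $g'(y_0)\le0$. Otherwise we use $0<g(s)<g(y_0)+g'(y_0)(s-y_0)$ for $0<s<y_0$. Raising to the power $N$ and integrating over $(0,y_0)$ gives \eqref{oned}.

\textbf{Step 2.} \emph{The form $Q$ is negative for $K$.}

Let $K_\tau\in\K$ be the body with support function $\varphi_\tau=(1-\tau)e^r+\tau\varphi_K$, $0\le\tau\le1$. Then
\[
\psi=\partial_\tau y_\tau=\varphi_\tau^{q-1}(\varphi_K-e^r)>0 .
\]
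For $c(\tau)=N/\big((N+1)\W_k(K_\tau)\big)$, formula \eqref{first} gives
\[
\frac{dc}{d\tau}=-\frac{N+1}N\,c^2\int\psi F\,d\sigma .
\]
Suppose that $Q$ is not negative for $K$. By Step 1, Lemma \ref{cont} applies and provides $\tau$, $\eta$ and $\mu$. Using $c\ell=\mu=F'/F$, we find
\begin{align*}
0\le J&=\int\psi\Big(F''-2\mu^2F+\frac{N+1}N\mu^2F\Big)d\sigma\\
&=\int\psi\Big(F''-\frac{N-1}N\frac{(F')^2}F\Big)d\sigma
=N\int\psi\,F^{1-\frac1N}\big(F^{1/N}\big)''\,d\sigma .
\end{align*}
Since $\psi>0$ and $\eta\not\equiv0$, the last integral is negative by Proposition \ref{point}. This is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{Main} and \ref{Mink}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{Main}]
Assume first that $\frac12\le p\le2$ and that $K,L\in\K$ are distinct. The bodies $M_t=(1-t)\cdot K+_pt\cdot L$ belong to $\K$ and form a line in the coordinate $y$ with $q=p$. Its direction is
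\[
w=\frac{\varphi_L^p-\varphi_K^p}{p\,\varphi_{M_t}^p}\not\equiv0 .
\]
Put $W(t)=\W_k(M_t)$. For $k\le n-1$, Theorem \ref{Poin} gives
\begin{equation}\label{strict}
\frac{d^2}{dt^2}W^\theta=\theta W^{\theta-1}\Big(\HH_p(w)-(1-\theta)\frac{\ell(w)^2}W\Big)<0 .
\end{equation}
For $k=n$ we have $\theta=1$, and $W$ is strictly concave because $1-\varphi^{-n}$ is a strictly concave function of $\varphi^p$. So \eqref{BM} holds with strict inequality.

If $p>2$, the set $(1-t)\cdot K+_pt\cdot L$ contains $(1-t)\cdot K+_2t\cdot L$, and $\theta$ has the same value as for $p=2$. The strict inequality then follows by monotonicity. For $K=L$, equality is clear.

For general $h$-convex bodies, choose $K_i\subset K$ and $L_i\subset L$ in $\K$ converging to $K$ and $L$. The sum of $K_i$ and $L_i$ is contained in the sum of $K$ and $L$. Hence \eqref{BM} follows from the monotonicity and continuity of $\W_k$.

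Finally, suppose that \eqref{BM} holds with an exponent $\theta'>0$. Take $K=B_\varepsilon$ and $L=B_r$, and let $\varepsilon\to0$. We obtain
\[
\Big(\frac{I_k(r_t)}{I_k(r)}\Big)^{\theta'}\ge t,\qquad\text{where }e^{pr_t}=1-t+te^{pr}.
\]
As $r\to0$, the quotient tends to $t^{n+1-k}$, so $\theta'\le1/(n+1-k)$. If $n>2k$, the quotient tends to $t^{(n-2k)/p}$ as $r\to\infty$, so $\theta'\le p/(n-2k)$. Thus $\theta'\le\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Mink}]
(1) Let $K\neq L$. For $\frac12\le p\le2$, \eqref{strict} shows that the derivative of $W^\theta$ at $t=0$ is strictly larger than $W(1)^\theta-W(0)^\theta$. This is \eqref{minkineq} with strict inequality. The left hand side of \eqref{minkineq} can be written as
\[
\int\frac{(\varphi_L/\varphi_K)^p-1}p\,dS_{0,k}(K,\cdot),
\]
which is nondecreasing in $p$. So the case $p>2$ follows from the case $p=2$.

(2) Let $(K,\gamma_K)$ and $(L,\gamma_L)$ be two solutions with $\W_k(K)=\W_k(L)$. If $K\ne L$, we apply (1) to the pairs $(K,L)$ and $(L,K)$ and get
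\[
\gamma_K\int(\varphi_L^p-\varphi_K^p)f\,d\sigma>0,\qquad\gamma_L\int(\varphi_K^p-\varphi_L^p)f\,d\sigma>0 .
\]
This is impossible. Hence $K=L$, and then $\gamma_K=\gamma_L$.

(3) If $\varphi$ solves \eqref{CM} and $O\in O(n+1)$ preserves $f$, then $\varphi\circ O$ is a solution with the same value of $\W_k$. By (2), $\varphi\circ O=\varphi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equal}]
By Lemma \ref{mass} we may assume $a+b=1$. Theorem \ref{Main} then gives $\W_k(a\cdot K+_pb\cdot L)\ge\W_k(K)=\W_k(L)$, which is \eqref{LXineq}.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec6}

In this section $k=n-1$, $m=1$ and $q=p\in[\frac12,2]$. We write $W=\W_{n-1}$ and $I=I_{n-1}$, and we put
\[
\alpha=2-n-p<0,\qquad\beta=p-\alpha>0 .
\]
For $K\in\K$, let
\[
H=\varphi E_1\big(A[\varphi]\big)=\frac1n\sum_i\frac1{\kappa_i-1},\qquad d\sigma_\varphi=\varphi^{-n}d\sigma,\qquad V=\int d\sigma_\varphi,\qquad S=\int H\,d\sigma_\varphi .
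\]
Thus $S=S_{n-1}(K)$ and $\varphi^pF\,d\sigma=H\,d\sigma_\varphi$. For $r>0$, let
\[
\rho(r)=\frac{e^{2r}-1}2,\qquad\lambda(r)=\alpha+\frac1{\rho(r)} .
\]
The ball $B_r$ has $H=\rho$, $S=I'(r)=\omega_ne^{-nr}\rho$ and $V=I'(r)/\rho$. Moreover,
\begin{equation}\label{ode}
\frac{I''}{I'}=\lambda+p,\qquad\frac{d\lambda}{dr}=-\frac2\rho-\frac1{\rho^2}.
\end{equation}

\begin{lemma}\label{scal}
Let $K\in\K$ and $0<r<r_{n-1}(K)$. Set $\xi=S/\rho(r)-V$ and $\zeta=S-I'(r)$. Then $\xi>0$ and $\xi>n\zeta$.
\end{lemma}

\begin{proof}
By \eqref{Sk}, $S=\W_n-(n-2)W$. Also $V=\omega_n-n\W_n$. Hence every body in $\K$ satisfies
\begin{equation}\label{ident}
V+nS+n(n-2)W=\omega_n .
\end{equation}
Let $R=r_{n-1}(K)$. By \eqref{Sk}, $S\ge I'(R)$. Comparing \eqref{ident} for $K$ and $B_R$ then gives $V\le I'(R)/\rho(R)$. So $S\ge\rho(R)V>\rho(r)V$, that is, $\xi>0$.

Comparing \eqref{ident} for $K$ and $B_r$ gives $V+nS\le I'(r)/\rho(r)+nI'(r)$, that is, $\xi\ge(n+1/\rho(r))\zeta$. This implies $\xi>n\zeta$ if $\zeta>0$. If $\zeta\le0$, the same inequality follows from $\xi>0$.
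\end{proof}

We apply Lemma \ref{cont} along the shifted harmonic mean curvature flow, run backwards. We need the following special case of the main theorem of Andrews \cite{And94}: for every $K\in\K$, the flow $\partial_tX=-H^{-1}\nu$ starting from $\partial K$ has a smooth solution on a finite interval $[0,T)$, which remains uniformly $h$-convex and shrinks to a point as $t\to T$.

\begin{proposition}\label{sharploc}
Let $K\in\K$ and $R=r_{n-1}(K)$. For every smooth $w$,
\[
\HH_p(w)\le\frac{\lambda(R)}{I'(R)}\,\ell(w)^2 .
\]
\end{proposition}

\begin{proof}
Let $K_\tau$, $0<\tau\le T$, be the body enclosed by the flow at time $T-\tau$. Then $K_T=K$, $W(K_\tau)\to0$ as $\tau\to0$, and $\partial_\tau u=1/H$. Hence
\begin{equation}\label{flow}
\psi F\,d\sigma=d\sigma_\varphi,\qquad\frac d{d\tau}W(K_\tau)=V .
\end{equation}
Fix $\tau_0\in(0,T)$. For $\tau>\tau_0$, define $r=r(\tau)$ and $c(\tau)$ by
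\[
I(r)=W(K_\tau)-W(K_{\tau_0}),\qquad c(\tau)=\frac{\lambda(r)}{I'(r)} .
\]
Then $0<r<r_{n-1}(K_\tau)$, and $c(\tau)\to+\infty$ as $\tau\downarrow\tau_0$. By Theorem \ref{Poin}, the form $Q_\tau=\HH_p-c(\tau)\ell^2$ is negative for some $\tau=\tau_1\in(\tau_0,T)$. We will show that $Q_T$ is negative. The proposition then follows by letting $\tau_0\to0$.

Suppose that $Q_T$ is not negative, and let $\tau$, $\eta$, $\mu$ be given by Lemma \ref{cont}. By \eqref{FA}, $E_1(\A)=\varphi^\beta F$. Differentiating twice and using \eqref{path} and \eqref{ker}, we get
\[
\frac{E_1(\A'')}{E_1(\A)}=\frac{F''}F+2\beta\mu w-\alpha\beta w^2 .
\]
Here $E_1(\A)=\varphi^{p-2}H$, and $E_1(\A'')\le-(2-p)\varphi^{p-2}w^2$ by Lemma \ref{A2}. Therefore
\begin{equation}\label{Fpp}
\frac{F''}F\le\alpha\beta w^2-2\beta\mu w-(2-p)\frac{w^2}H .
\end{equation}
If $\ell=0$, then $\mu=0$, and \eqref{flow} and \eqref{Fpp} give $J\le\alpha\beta\int w^2d\sigma_\varphi<0$. This contradicts \eqref{cross}.

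We may therefore rescale $\eta$ so that $\ell=I'(r)$, and then $\mu=\lambda$. By \eqref{ode} and \eqref{flow},
\[
-2\mu^2V-\frac{dc}{d\tau}\,\ell^2=\Big(-\lambda^2+p\lambda+\frac2\rho+\frac1{\rho^2}\Big)V=\Big(\alpha\beta+\frac{2\beta+2-p}\rho\Big)V .
\]
Write $w=1+v$. Combining the last formula with \eqref{Fpp}, we obtain
\[
J\le\int\Big\{\alpha\beta v^2-\frac{2\beta}\rho v-(2-p)\Big(\frac{w^2}H-\frac1\rho\Big)\Big\}d\sigma_\varphi .
\]
We drop the first term, which is nonpositive, and use $w^2/H\ge2w/\rho-H/\rho^2$. Since $\beta+2-p=n+p$, this gives
\begin{equation}\label{Jb}
\rho J\le-2(n+p)\int v\,d\sigma_\varphi+(2-p)\,\xi ,
\end{equation}
where $\xi$ and $\zeta$ are the quantities of Lemma \ref{scal} for $K_\tau$ and $r(\tau)$.

It remains to compute $\int v\,d\sigma_\varphi$. Multiplying \eqref{ker} by $\varphi^p$, integrating and using \eqref{lin}, we find
\[
\int w(1+\alpha H)\,d\sigma_\varphi=\lambda S .
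\]
Since $\int wH\,d\sigma_\varphi=\ell=I'(r)$, it follows that $\int v\,d\sigma_\varphi=\xi+\alpha\zeta$. By Lemma \ref{scal} and $\alpha<0$,
\[
\int v\,d\sigma_\varphi>\Big(1+\frac\alpha n\Big)\xi=\frac{2-p}n\,\xi .
\]
Substituting this into \eqref{Jb} gives
\[
\rho J<-\frac{(2-p)(n+2p)}n\,\xi\le0,
\]
which again contradicts \eqref{cross}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Lemma \ref{mass} we may assume $a+b=1$. Let $M_t=(1-t)\cdot K+_pt\cdot L$ and $R(t)=r_{n-1}(M_t)$. Differentiating $I(R(t))=W(M_t)$ twice, we get
\[
I'\dot R=\ell(w),\qquad I'\ddot R+I''\dot R^2=\HH_p(w).
\]
By Proposition \ref{sharploc}, $\HH_p(w)\le\lambda I'\dot R^2$. Together with \eqref{ode}, this gives $\ddot R+p\dot R^2\le0$. So $e^{pR(t)}$ is concave on $[0,1]$, which is \eqref{LXineq}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And94} B. Andrews, \emph{Contraction of convex hypersurfaces in Riemannian spaces}, J. Differential Geom. \textbf{39} (1994), 407--431.

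\bibitem{ACW} B. Andrews, X. Chen and Y. Wei, \emph{Volume preserving flow and Alexandrov-Fenchel type inequalities in hyperbolic space}, J. Eur. Math. Soc. \textbf{23} (2021), 2467--2509.

\bibitem{AK} R. Assouline and B. Klartag, \emph{Horocyclic Brunn-Minkowski inequality}, Adv. Math. \textbf{436} (2024).

\bibitem{BH} P. Br\"and\'en and J. Huh, \emph{Lorentzian polynomials}, Ann. of Math. \textbf{192} (2020), 821--891.

\bibitem{Chen} L. Chen, \emph{Non-normalized solutions to the horospherical Minkowski problem}, arXiv:2301.01128.

\bibitem{Col} A. Colesanti, \emph{From the Brunn-Minkowski inequality to a class of Poincar\'e type inequalities}, Commun. Contemp. Math. \textbf{10} (2008), 765--772.

\bibitem{CKMS} D. Cordero-Erausquin, B. Klartag, Q. M\'erigot and F. Santambrogio, \emph{One more proof of the Alexandrov-Fenchel inequality}, C. R. Math. Acad. Sci. Paris \textbf{357} (2019), 676--680.

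\bibitem{CMS} D. Cordero-Erausquin, R. J. McCann and M. Schmuckenschl\"ager, \emph{A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb}, Invent. Math. \textbf{146} (2001), 219--257.

\bibitem{GST} E. Gallego, G. Solanes and E. Teufel, \emph{Linear combinations of hypersurfaces in hyperbolic space}, Monatsh. Math. \textbf{169} (2013), 329--354.

\bibitem{Guan} P. Guan, \emph{Curvature measures, isoperimetric type inequalities and fully nonlinear PDEs}, Lecture Notes in Math. \textbf{2087}, Springer, 2014, 47--94.

\bibitem{HLX} Y. Hu, H. Li and B. Xu, \emph{The horospherical $p$-Christoffel-Minkowski and prescribed $p$-shifted Weingarten curvature problems in hyperbolic space}, arXiv:2411.17345.

\bibitem{KM} A. V. Kolesnikov and E. Milman, \emph{Poincar\'e and Brunn-Minkowski inequalities on the boundary of weighted Riemannian manifolds}, Amer. J. Math. \textbf{140} (2018), 1147--1185.

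\bibitem{LX} H. Li and B. Xu, \emph{Hyperbolic $p$-sum and horospherical $p$-Brunn-Minkowski theory in hyperbolic space}, arXiv:2211.06875.

\bibitem{LW} T. Luo and Y. Wei, \emph{The horospherical $p$-Christoffel-Minkowski problem in hyperbolic space}, arXiv:2411.17328.

\bibitem{Lut93} E. Lutwak, \emph{The Brunn-Minkowski-Firey theory I: Mixed volumes and the Minkowski problem}, J. Differential Geom. \textbf{38} (1993), 131--150.

\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn-Minkowski theory}, 2nd expanded ed., Cambridge University Press, 2014.

\bibitem{SvH} Y. Shenfeld and R. van Handel, \emph{Mixed volumes and the Bochner method}, Proc. Amer. Math. Soc. \textbf{147} (2019), 5385--5402.

\bibitem{Sm} S. Smale, \emph{On the Morse index theorem}, J. Math. Mech. \textbf{14} (1965), 1049--1055.

\bibitem{WX} G. Wang and C. Xia, \emph{Isoperimetric type problems and Alexandrov-Fenchel type inequalities in the hyperbolic space}, Adv. Math. \textbf{259} (2014), 532--556.

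\bibitem{WZ} Y. Wei and X. Zhang, \emph{Alexandrov-Fenchel inequalities for convex bodies in hyperbolic space}, arXiv:2611.41083.

\bibitem{Zh} X. Zhang, \emph{Modified support measures and Alexandrov-Fenchel type inequalities for nonsmooth h-convex bodies in hyperbolic space}, arXiv:2610.18761.

\end{thebibliography}

\end{document}
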